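\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\local}{$\mathsf{LOCAL}$\xspace}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\begin{document}

\title{Nash-Williams Forest Decomposition by Peeling Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a multigraph with $n$ vertices, maximum degree $\Delta$ and arboricity $a$. Harris, Su and Vu [PODC '21] showed how to split its edges into $(1+\eps)a$ forests in the \local model whenever $\eps a\geq 3$. Their round complexity ranges from $O(\frac{\log^3 n}{\eps})$ to $O(\frac{\Delta^2\log\Delta\log^4 n}{\eps})$, depending on $\eps a$. We give a short proof of a stronger result:
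\begin{itemize}
\item $O(\frac{\log^2 n}{\eps})$ rounds suffice whenever $\eps a\geq 1$. This holds even for list-coloring, which answers a question from their paper.
\item Their bounds on the diameter of the forests can be met in the same number of rounds.
\end{itemize}
The algorithm is the peeling procedure of Barenboim and Elkin [PODC '08], applied to low-diameter sets of vertices in place of single vertices. It needs no augmenting sequences and no load balancing, and the first result is obtained without ever recoloring an edge.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a multigraph without loops, on $n$ vertices and of maximum degree $\Delta$. A \emph{$k$-forest decomposition} ($k$-FD) colors the edges with $k$ colors so that no cycle is monochromatic. The least possible $k$ is the \emph{arboricity} $a=a(G)$. By the theorem of Nash-Williams \cite{NW64}, a $k$-FD exists if and only if
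\begin{equation}\label{eq:nw}
|E(X)|\leq k(|X|-1)\qquad\text{for every nonempty $X\subseteq V$},
\end{equation}
where $E(X)$ is the set of edges with both endpoints in $X$.

We are interested in finding such colorings in the \local model \cite{Lin92}. Here the vertices have distinct $O(\log n)$-bit IDs, and in each round they may compute without restriction and exchange messages of any length with their neighbors. An $a$-FD can take $\Omega(n)$ rounds \cite{HSV21}, so one allows $(1+\eps)a$ colors and tries to keep the \emph{excess} $\eps a$ small.

Barenboim and Elkin \cite{BE10} obtained $(2+\eps)a$ forests in $O(\frac{\log n}{\eps})$ rounds. Ghaffari and Su \cite{GS17} reached excess $O(\sqrt{a\log n})$ in simple graphs. Harris, Su and Vu \cite{HSV21} then reached excess $3$ in multigraphs, with a running time polynomial in $\Delta$, and gave faster algorithms for larger excess. We know of no later proof or improvement of their theorem. (Versions of the Nash-Williams theorem in the related measurable setting appear in \cite{BIS26}.)

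\paragraph{Lists and Diameter} In a \emph{list-forest decomposition} (LFD), each edge $e$ must take its color from a given palette $Q(e)$. The algorithms of \cite{HSV21} handle palettes of size $(1+\eps)a$ when $\eps a=\Omega(\min\{\log n,\sqrt{a\log\Delta}\})$, and the case of constant excess is posed there as an open problem. The \emph{diameter} of a decomposition is the greatest length of a monochromatic path.

\subsection{Summary of Results}

Our main result treats all values of the excess at once. Throughout, $\eps\in(0,1]$, and ``w.h.p.''\ means with probability $1-1/\poly(n)$.

\begin{theorem}\label{thm:main}
Suppose that $\eps a\geq 1$ and that every edge has a palette of size at least $(1+\eps)a$. Then an LFD of $G$ can be computed in $O(\frac{\log^2 n}{\eps})$ rounds w.h.p., together with an orientation in which the out-edges of each vertex have distinct colors.
\end{theorem}

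In particular, an $(a+1)$-FD takes $O(a\log^2 n)$ rounds. A post-processing step gives small diameter.

\begin{theorem}\label{thm:diam}
For a sufficiently large constant $\kappa$, each of the following can be computed in $O(\frac{\log^2 n}{\eps})$ rounds w.h.p.:
\begin{enumerate}
\item[(a)] a $(1+\eps)a$-FD of diameter $O(\frac{\log n}{\eps})$, if $\eps a\geq 4$;
\item[(b)] a $(1+\eps)a$-FD of diameter $O(\frac1\eps)$, if $\eps a\geq\kappa\min\{\log n,\frac{\log\Delta}{\eps}\}$;
\item[(c)] an LFD of diameter $O(\frac{\log n}{\eps})$ from palettes of size $(1+\eps)a$, if $\eps a\geq\kappa\min\{\log n,\log\Delta\}$.
\end{enumerate}
\end{theorem}

These two theorems imply all the multigraph decomposition bounds in \cite[Theorems 4.1, 4.6 and 4.8]{HSV21}. Their Theorem 4.1 colors all but a sparse set of edges, whereas Theorem~\ref{thm:main} colors every edge. Table~\ref{tab:compare} goes through the other two.\footnote{The proviso that the excess is at least $4$ in the third row is taken from Table 1 of \cite{HSV21}.} Their star-forest theorem for simple graphs is a separate result, which we do not reprove.

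\begin{table}[H]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Excess & Lists? & Rounds in \cite{HSV21} & Diameter in \cite{HSV21} & Implied by\\
\hline\hline
$\geq 3$ & No & $O(\Delta^2\log\Delta\log^4 n/\eps)$ & $\leq n$ & Theorem \ref{thm:main}\\ \hline
$4$ to $\log\Delta$ & No & $\Delta^{O(1/\eps a)}\log\Delta\log^4 n/(a\eps^2)$ & $O(\log n/\eps)$ & Theorem \ref{thm:diam}(a)\\ \hline
$\geq\max\{4,\log\Delta\}$ & No & $O(\log^4 n/\eps)$ & $O(\log n/\eps)$ & Theorem \ref{thm:diam}(a)\\ \hline
$\Omega(\sqrt{a\log\Delta})$ & No & $O(\log^4 n/\eps)$ & $O(1/\eps)$ & Theorem \ref{thm:diam}(b)\\ \hline
$\Omega(\log n)$ & No & $O(\log^3 n/\eps)$ & $O(1/\eps)$ & Theorem \ref{thm:diam}(b)\\ \hline
$\Omega(\sqrt{a\log\Delta})$ & Yes & $O(\log^4 n/\eps^2)$ & $O(\log n/\eps^2)$ & Theorem \ref{thm:diam}(c)\\ \hline
$\Omega(\log n)$ & Yes & $O(\log^4 n/\eps)$ & $O(\log n/\eps)$ & Theorem \ref{thm:diam}(c)\\ \hline
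\end{tabular}
\caption{The bounds of \cite{HSV21}. In each row, the round complexity becomes $O(\log^2 n/\eps)$.}
\label{tab:compare}
\end{table}

\subsection{Technical Summary: Peeling Clusters}

The proof in \cite{HSV21} extends a partial coloring along short augmenting sequences, scheduled by a network decomposition. A recoloring may close a cycle that is too long to be seen locally. To prevent this, their algorithm deletes edges at each step, balances the deletions among the vertices, and colors the deleted edges afterwards. The load balancing is the source of the dependence on $\Delta$.

\paragraph{Removable Sets} We avoid long cycles by assuming the worst about the part of the graph that we cannot see. Given a vertex set $K$, merge everything outside $K$ into one vertex. If the resulting multigraph splits into $k$ forests, then the edges meeting $K$ can be colored for good, since no coloring of the other edges can complete a cycle through $K$. So $K$ can be deleted.

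For $K=\{v\}$, this is the rule of \cite{BE10} that deletes a vertex of degree at most $k$. That rule can get stuck when $k<2a$. Our one new lemma says that larger sets do not: any vertex set becomes removable after discarding one vertex for every $\eps a$ edges that leave it. Hence a single low-diameter clustering lets us delete half of the vertices in expectation. Sections~\ref{sec:removable} and~\ref{sec:alg} give the complete proof of Theorem~\ref{thm:main}.

\paragraph{Related Ideas} The plan of repeatedly deleting a constant fraction of the vertices, in small pieces that can be colored regardless of the rest, has been used for vertex coloring by Aboulker, Bonamy, Bousquet and Esperet \cite{ABBE18} and by Postle \cite{Pos19}. The ``Hall graphs'' of Brandt et al.\ \cite{BMNSU25} play a similar role for matchings. Solving a problem exactly within each cluster is a standard device (see e.g.\ \cite{CL23}). The objective maximized in our lemma is familiar from the densest subgraph problem \cite{Gol84}. The post-processing in Section~\ref{sec:diam} is adapted from \cite{HSV21}; we prove it in full.

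\subsection{Preliminaries}

As in \cite{HSV21}, the vertices know $\eps$ and upper bounds $n,a,\Delta$, and we take $n,\Delta\geq2$. We may assume that $\eps a$ is a positive integer, since rounding it down changes $\eps$ by a factor of at most $2$. We write $k=(1+\eps)a$. A \emph{$t$-orientation} is an orientation with all outdegrees at most $t$.

Besides (\ref{eq:nw}), the proof of Theorem~\ref{thm:main} uses two standard results. The first is needed only for lists.

\begin{theorem}[Seymour \cite{Sey98}]\label{thm:seymour}
A multigraph of arboricity at most $k$ has an LFD for any palettes of size at least $k$.
\end{theorem}

\begin{theorem}[Miller, Peng and Xu \cite{MPX13}]\label{thm:mpx}
Given $\beta\in(0,\frac12]$ and a multigraph on at most $n$ vertices, a randomized \local algorithm partitions the vertices into connected clusters so that each edge joins two different clusters with probability at most $\beta$. W.h.p., the number of rounds and the diameter of every cluster are $O(\frac{\log n}{\beta})$.
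\end{theorem}

\section{Removable Sets}\label{sec:removable}

Let $H$ be an induced subgraph of $G$ and let $K\subseteq V(H)$. Form the multigraph $H_K$ on vertex set $K\cup\{\infty\}$ by keeping the edges of $H$ that meet $K$, and replacing every endpoint outside $K$ with the new vertex $\infty$. Edges retain their identities and palettes. We call $K$ \emph{removable} in $H$ if $H_K$ has arboricity at most $k$. Let $\partial(U)$ denote the number of edges of $H$ with exactly one endpoint in $U$.

\begin{lemma}\label{lem:removable}
Every $U\subseteq V(H)$ contains a removable set $K$ with $|U\setminus K|\leq\frac{\partial(U)}{\eps a}$. Such a set can be computed from $H_U$.
\end{lemma}

\begin{proof}
For $Z\subseteq U$, let $f(Z)$ be the number of edges of $H_U$ inside $Z\cup\{\infty\}$. Choose $Z$ to maximize $f(Z)-k|Z|$, and set $K=U\setminus Z$.

Comparing $Z$ with the empty set gives
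\[
k|Z|\leq f(Z)\leq|E(Z)|+\partial(U)\leq a|Z|+\partial(U).
\]
Since $k-a=\eps a$, this is the claimed bound on $|Z|$.

Comparing $Z$ with $Z\cup S$, for any $S\subseteq K$, gives
\begin{equation}\label{eq:count}
f(Z\cup S)-f(Z)\leq k|S|.
\end{equation}
The left side counts the edges of $H$ with one endpoint in $S$ and the other in $S$ or outside $K$. These are exactly the edges of $H_K$ inside $S\cup\{\infty\}$. So $H_K$ satisfies (\ref{eq:nw}) for all vertex sets containing $\infty$. Any other vertex set of $H_K$ induces a subgraph of $G$, and satisfies (\ref{eq:nw}) because $a\leq k$.
\end{proof}

\section{Forest Decomposition via Peeling}\label{sec:alg}

In Algorithm~\ref{alg:peel}, the constant $\gamma$ controls the failure probability. The \emph{leader} of a cluster is its vertex of smallest ID. The coloring in Line~\ref{ln:color} exists by Theorem~\ref{thm:seymour}.

\begin{algorithm}[H]
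\caption{\textsc{Peel}$(G)$}\label{alg:peel}
\begin{algorithmic}[1]\small
\State $H\leftarrow G$.
\For{$T=\lceil(\gamma+1)\log_2 n\rceil$ iterations}
\State Partition $H$ into clusters by Theorem~\ref{thm:mpx}, with $\beta=\eps/4$.
\For{\textbf{each} cluster $U$ \textbf{in parallel}}
\State The leader collects $H_U$ and finds a removable set $K\subseteq U$ by Lemma~\ref{lem:removable}.
\State The leader computes an LFD $\phi_K$ of $H_K$ and announces $K$ and $\phi_K$ to $U$.\label{ln:color}
\EndFor
\State Color each edge of $H$ that meets a set $K$ by $\phi_K$. If it meets two sets, obey the leader of smaller ID.
\State Delete all the sets $K$ from $H$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:acyclic}
Algorithm~\ref{alg:peel} never creates a monochromatic cycle.
\end{lemma}

\begin{proof}
Order the deleted sets by iteration, and within an iteration by leader ID. Each colored edge takes its color from the first set that it meets. Suppose $C$ is a monochromatic cycle. Let $K$ be the first set containing a vertex of $C$, and let $H$ be the graph at the start of that iteration. Then $C\subseteq H$, and all edges of $C$ that meet $K$ are colored by $\phi_K$. In $H_K$, these edges form a nonempty subgraph in which every vertex of $K$ has degree $0$ or $2$, so $\infty$ has even degree too. Such a subgraph contains a cycle, which contradicts the choice of $\phi_K$.
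\end{proof}

\begin{lemma}\label{lem:empty}
After $T$ iterations, $H$ is empty with probability at least $1-n^{-\gamma}$.
\end{lemma}

\begin{proof}
Condition on the graph $H$ at the start of an iteration. It has at most $a|V(H)|$ edges, and an edge between two clusters contributes $2$ to $\sum_U\partial(U)$. By Lemma~\ref{lem:removable}, the expected number of vertices that survive the iteration is at most
\[
\frac{\E\bigl[\sum_U\partial(U)\bigr]}{\eps a}\leq\frac{2\beta a|V(H)|}{\eps a}=\frac{|V(H)|}{2}.
\]
So the expected number left at the end is at most $2^{-T}n\leq n^{-\gamma}$. Now apply Markov's inequality.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem~\ref{thm:main}}}]
By Lemmas~\ref{lem:acyclic} and~\ref{lem:empty}, Algorithm~\ref{alg:peel} produces an LFD of $G$ w.h.p. We allot $O(\frac{\log n}{\eps})$ rounds to each of its $O(\log n)$ iterations. By Theorem~\ref{thm:mpx} and a union bound, w.h.p.\ this is enough time in every iteration.

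For the orientation, root each tree of $\phi_K$ at $\infty$ if it contains $\infty$, and arbitrarily otherwise. Direct the edges colored by $\phi_K$ toward these roots. Their tails lie in $K$. So all out-edges of a vertex $v\in K$ are parent edges of $v$ in $\phi_K$, and these have distinct colors.
\end{proof}

\subsection{Low Outdegree Orientation}

The \emph{pseudo-arboricity} $a^*$ is the least integer such that $|E(X)|\leq a^*|X|$ for all $X\subseteq V$. The same argument saves a factor of $\log n$ in \cite[Theorem 1.1]{HSV21}.

\begin{corollary}
A $\lceil(1+\eps)a^*\rceil$-orientation can be computed in $O(\frac{\log^2 n}{\eps})$ rounds w.h.p.
\end{corollary}

\begin{proof}
Replace $a$ with $a^*$ and $k$ with $\lceil(1+\eps)a^*\rceil$. The bound on $|Z|$, inequality (\ref{eq:count}) and Lemma~\ref{lem:empty} remain valid, as they use only $|E(X)|\leq a^*|X|$ and $k-a^*\geq\eps a^*$. By (\ref{eq:count}) and Hall's theorem, each edge of $H_K$ can be assigned a tail in $K$ so that no vertex is used more than $k$ times. Use this assignment in place of $\phi_K$.
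\end{proof}

\section{Reducing the Diameter}\label{sec:diam}

To prove Theorem~\ref{thm:diam}, we delete a sparse set of edges from a finished decomposition and give them spare colors. The two deletion rules, the use of star-forests, and the random reservation of colors all come from \cite[Appendices A and C, Section 4.2]{HSV21}. For lists, we depart from that paper by reattaching deleted edges as leaves, much as in the construction of Alon, McDiarmid and Reed \cite{AMR92}.

We may assume $\eps\geq1/n$, as otherwise every forest has diameter less than $1/\eps$. Fix a $2a$-orientation $J$ of $G$, obtained from Theorem~\ref{thm:main} with $2a$ colors. In this section, $t$ always denotes an integer with $1\leq t\leq a$ and $t=\Theta(\eps a)$.

\paragraph{Lov\'asz Local Lemma (LLL)} Suppose the vertices hold independent random variables, and each vertex $v$ has a bad event of probability at most $p$ that is determined by the variables within distance $r\geq1$ of $v$. Each event then shares variables with at most $d=\Delta^{2r+1}$ others. If $epd^2\leq\frac12$, the algorithm of Chung, Pettie and Su \cite{CPS17} finds values avoiding all the bad events in $O(r\log n)$ rounds w.h.p. This criterion holds whenever $p\leq\Delta^{-9r}$.

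\subsection{Cutting Long Paths}

\begin{lemma}\label{lem:cut1}
Given an LFD $\phi$, in $O(\frac{\log n}{\eps})$ rounds we can find $L\subseteq E$ such that $\phi$ has diameter $O(\frac{\log n}{\eps})$ on $E\setminus L$ and, w.h.p., $J$ is a $t$-orientation on $L$.
\end{lemma}

\begin{proof}
Each vertex puts a uniformly random set of $\lceil t/2\rceil$ of its out-edges into $L$, or all of them if it has fewer. Thus each edge is chosen with probability at least $\frac{t}{4a}$. Let $\ell=\lceil8(\gamma+3)\frac at\ln n\rceil$. A path of length $\ell$ has at least $\ell/2$ edges with distinct tails, so it avoids $L$ with probability at most $(1-\frac t{4a})^{\ell/2}\leq n^{-\gamma-3}$.

A monochromatic path is determined by its first edge and its last vertex, so there are at most $|E|n\leq an^2$ of them. By Markov's inequality, the probability that $t/2$ or more monochromatic paths of length $\ell$ avoid $L$ is at most $\frac{2a}{t}n^{-\gamma-1}=O(n^{-\gamma})$. We detect these surviving paths in $O(\ell)$ rounds and add one edge of each to $L$. No monochromatic path of length $\ell$ remains. W.h.p., each vertex has fewer than $\lceil t/2\rceil+t/2$ out-edges in $L$, and hence at most $t$.
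\end{proof}

\begin{lemma}\label{lem:cut2}
Suppose $\eps a\geq\kappa\min\{\log n,\frac{\log\Delta}{\eps}\}$. Let $\phi$ be a forest decomposition with at most $2a$ colors and diameter $O(\frac{\log n}{\eps})$. In $O(\frac{\log n}{\eps})$ rounds we can find, w.h.p., a set $L\subseteq E$ with a $t$-orientation such that $\phi$ has diameter $O(\frac1\eps)$ on $E\setminus L$.
\end{lemma}

\begin{proof}
Root every tree and compute all depths. Let $N=\lceil12a/t\rceil=\Theta(1/\eps)$. In each tree, each vertex $u$ whose depth is divisible by $N$ independently picks $j\in\{1,\dots,N\}$ uniformly at random. It puts into $L$ the parent edges of its descendants $j$ levels below it. Every downward path of length $2N$ continues for $N$ edges below some such $u$, and so meets $L$. The remaining diameter is therefore less than $4N$.

Orient $L$ from child to parent. A vertex $v$ has at most $2a$ parent edges, and they enter $L$ independently with probability $1/N$ each. So the bad event that $v$ has at least $t$ out-edges in $L$ has probability at most
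\[
\binom{2a}{t}N^{-t}\leq\Bigl(\frac{2ea}{tN}\Bigr)^t\leq2^{-t}.
\]
If $\eps a\geq\kappa\log n$, then w.h.p.\ no bad event occurs. If $\eps a\geq\frac{\kappa\log\Delta}{\eps}$, then $2^{-t}\leq\Delta^{-9N}$, and we apply the LLL with $r=N$.
\end{proof}

\subsection{Recoloring the Deleted Edges}

\begin{lemma}\label{lem:stars}
An edge set with a given $t$-orientation can be split into $3t$ star-forests in $O(\log^*n)$ rounds.
\end{lemma}

\begin{proof}
Each vertex labels its out-edges with distinct numbers from $\{1,\dots,t\}$. The edges with label $j$ form a graph of outdegree at most $1$, whose vertices can be properly $3$-colored in $O(\log^*n)$ rounds \cite{CV86,GPS88}. Group the edges by their label and the color of their head. Within a group, no vertex is both a head and a tail, and each tail has just one edge. So each group is a star-forest.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem~\ref{thm:diam}(a),(b)}}]
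For (a), let $t=\lfloor\eps a/4\rfloor$. Compute an $(a+t)$-FD by Theorem~\ref{thm:main}, find $L$ by Lemma~\ref{lem:cut1}, and recolor $L$ with $3t$ new colors by Lemma~\ref{lem:stars}. This uses $a+4t\leq k$ colors.

For (b), let $t=\lfloor\eps a/7\rfloor$. Compute an $(a+4t)$-FD by part (a), find $L$ by Lemma~\ref{lem:cut2}, and recolor $L$ with $3t$ new colors by Lemma~\ref{lem:stars}. This uses $a+7t\leq k$ colors.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem~\ref{thm:diam}(c)}}]
Let $t=\lfloor\eps a/40\rfloor$, and trim every palette to size exactly $k\leq2a$. Each vertex \emph{reserves} each color independently with probability $\eps/16$. For an edge $e$ directed from $v$ to $w$ in $J$, let $Q_0(e)$ consist of the colors in $Q(e)$ reserved by neither endpoint. Let $Q_1(e)$ consist of those reserved by $v$ but not by $w$.

The sizes $|Q(e)\setminus Q_0(e)|$ and $|Q_1(e)|$ are binomial, with means at most $\eps a/4$ and at least $\eps a/20$ respectively. By Chernoff's bound, with probability at least $1-2e^{-\eps a/160}$ we have
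\begin{equation}\label{eq:palettes}
|Q_0(e)|\geq a+t\qquad\text{and}\qquad|Q_1(e)|\geq t.
\end{equation}
The bad event at $v$ is that (\ref{eq:palettes}) fails for some out-edge of $v$. Its probability is at most $p=2\min\{\Delta,2a\}e^{-\eps a/160}$. If $\eps a\geq\kappa\log n$, then $p\leq4n\cdot\eps a\cdot e^{-\eps a/160}\leq1/\poly(n)$, and a union bound suffices. If $\eps a\geq\kappa\log\Delta$, then $p\leq\Delta^{-9}$, and we apply the LLL with $r=1$. In either case we obtain (\ref{eq:palettes}) for all edges.

Compute an LFD from the palettes $Q_0$ by Theorem~\ref{thm:main}, and find $L$ by Lemma~\ref{lem:cut1}. Each vertex has at most $t$ out-edges in $L$, and greedily gives them distinct colors from their palettes $Q_1$.

Now fix a color $c$. The $c$-colored edges outside $L$ form a forest on the vertices that did not reserve $c$. Each $c$-colored edge of $L$ has a head that did not reserve $c$ and a tail that did, and these tails are distinct. So these edges only attach new leaves to the forest. They create no cycle and increase the diameter by at most $2$.
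\end{proof}

\begin{thebibliography}{BMNSU25}
\small

\bibitem[ABBE18]{ABBE18}
P.~Aboulker, M.~Bonamy, N.~Bousquet and L.~Esperet.
Distributed coloring in sparse graphs with fewer colors.
In \emph{PODC}, 2018. arXiv:1802.05582.

\bibitem[AMR92]{AMR92}
N.~Alon, C.~McDiarmid and B.~Reed.
Star arboricity.
\emph{Combinatorica}, 12:375--380, 1992.

\bibitem[BE10]{BE10}
L.~Barenboim and M.~Elkin.
Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams decomposition.
\emph{Distributed Computing}, 22:363--379, 2010.

\bibitem[BIS26]{BIS26}
K.~B\'erczi, A.~Imolay and \'A.~Schweitzer.
Measurable matroids: foundations and min--max theorems.
arXiv:2608.16464, 2026.

\bibitem[BMNSU25]{BMNSU25}
S.~Brandt, Y.~Maus, A.~Narayanan, F.~Schager and J.~Uitto.
On the locality of Hall's theorem.
In \emph{SODA}, 2025. arXiv:2501.03649.

\bibitem[CL23]{CL23}
Y.-J.~Chang and Z.~Li.
The complexity of distributed approximation of packing and covering integer linear programs.
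In \emph{PODC}, 2023. arXiv:2305.01324.

\bibitem[CPS17]{CPS17}
K.-M.~Chung, S.~Pettie and H.-H.~Su.
Distributed algorithms for the Lov\'asz local lemma and graph coloring.
\emph{Distributed Computing}, 30:261--280, 2017.

\bibitem[CV86]{CV86}
R.~Cole and U.~Vishkin.
Deterministic coin tossing with applications to optimal parallel list ranking.
\emph{Information and Control}, 70:32--53, 1986.

\bibitem[Gol84]{Gol84}
A.~V.~Goldberg.
Finding a maximum density subgraph.
Technical report, University of California, Berkeley, 1984.

\bibitem[GPS88]{GPS88}
A.~V.~Goldberg, S.~A.~Plotkin and G.~E.~Shannon.
Parallel symmetry-breaking in sparse graphs.
\emph{SIAM Journal on Discrete Mathematics}, 1:434--446, 1988.

\bibitem[GS17]{GS17}
M.~Ghaffari and H.-H.~Su.
Distributed degree splitting, edge coloring, and orientations.
In \emph{SODA}, 2017.

\bibitem[HSV21]{HSV21}
D.~G.~Harris, H.-H.~Su and H.~T.~Vu.
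On the locality of Nash-Williams forest decomposition and star-forest decomposition.
In \emph{PODC}, 2021. Numbering follows the extended version, arXiv:2009.10761.

\bibitem[Lin92]{Lin92}
N.~Linial.
Locality in distributed graph algorithms.
\emph{SIAM Journal on Computing}, 21:193--201, 1992.

\bibitem[MPX13]{MPX13}
G.~L.~Miller, R.~Peng and S.~C.~Xu.
Parallel graph decompositions using random shifts.
In \emph{SPAA}, 2013. arXiv:1307.3692.

\bibitem[NW64]{NW64}
C.~St.~J.~A.~Nash-Williams.
Decomposition of finite graphs into forests.
\emph{Journal of the London Mathematical Society}, 39:12, 1964.

\bibitem[Pos19]{Pos19}
L.~Postle.
Linear-time and efficient distributed algorithms for list coloring graphs on surfaces.
In \emph{FOCS}, 2019. arXiv:1904.03723.

\bibitem[Sey98]{Sey98}
P.~D.~Seymour.
A note on list arboricity.
\emph{Journal of Combinatorial Theory, Series B}, 72:150--151, 1998.

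\end{thebibliography}

\end{document}
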